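\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Spheres which bound no minimal ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the existence theorems of Douglas--Rad\'o, Meeks--Yau and Anderson
for minimal disks have no analogue for hypersurfaces of dimension $n\geq 4$. In the
uniform topology, an open and dense set of smooth $(n-1)$-spheres bounds no minimal
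$n$-ball, even if the ball is allowed to be unstable, immersed or singular. This
holds in $\RR^{n+1}$, for spheres lying on the unit sphere, and at infinity of
$\HH^{n+1}$. For area-minimizing hyperplanes in $\HH^{n+1}$ the same conclusion holds
for every $n\geq 3$, which answers a question recorded by Coskunuzer.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Plateau problem with prescribed topology in higher
dimensions. In its simplest form it reads as follows:
\begin{itemize}
\item[(Q)] let $\Gamma$ be a smooth embedded $(n-1)$-sphere in $\RR^{n+1}$, or in the
sphere at infinity of $\HH^{n+1}$; does $\Gamma$ bound a minimal $n$-dimensional
ball?
\end{itemize}
We prove that the answer is negative for every $n\geq 4$, cf.\ Corollary
\ref{c:balls}. It stays negative when $\Gamma$ is unknotted and lies on the boundary
of a round ball, and every $\Gamma$ can be turned into a counterexample by a
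uniformly small isotopy. For $n=3$ we exclude area-minimizing hyperplanes in $\HH^4$,
but we do not settle (Q). We comment on this case at the end of the next section.

For $n=2$ the answer to (Q) is positive, by the theorem of Douglas and Rad\'o
\cite{Do,Ra}. When the curve lies on the boundary of a convex body the disk can be
taken embedded, as shown by Tomi and Tromba, Almgren and Simon, and Meeks and Yau
\cite{TT,AS,MY}. Anderson \cite{An2} proved that every Jordan curve at infinity of
$\HH^3$ bounds a complete area-minimizing plane.

\medskip

For $n\geq 3$ the general existence theorems give up the topology of the solution.
This is the case for those of Reifenberg \cite{Re} and of Federer and Fleming
\cite{FF}, and for Anderson's theorem in hyperbolic space \cite{An1}. White
\cite{Wh1,Wh2} showed that prescribing the domain of a map does not change the least
volume: one can parametrize an area-minimizing hypersurface by a ball, at the price
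of adding to it a set of lower dimension. This leaves room for some other minimal
hypersurface to be a ball, which is what happens for $n=2$ when the minimizer has
positive genus. In his survey of the asymptotic Plateau problem, Coskunuzer
\cite[Section 3.2]{Co} records as open whether the theorem of \cite{An2} extends to
higher dimensions, and suggests that White's results might be used to construct
area-minimizing hyperplanes.

The negative results known to us are of a different kind. A knotted sphere bounds no
embedded ball at all, and Almgren and Thurston \cite{AT} found unknotted curves which
bound no embedded disk in their convex hull. Anderson \cite{An2} and Hass \cite{Ha}
constructed curves in hyperbolic space, or at its infinity, whose least area
surfaces have unexpected topology or intersections. The closest precedent is the
theorem of Lawson and Osserman \cite{LO} (see also \cite{Zh}) that the Dirichlet
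problem for minimal graphs of higher codimension may have no solution. They use
boundary data which are homotopically essential in a set of low dimension. We use
the same principle, now in codimension one and for arbitrary minimal hypersurfaces.

\medskip

Our examples come with two linked spheres of dimensions $p$ and $n-p$, which every
minimal hypersurface bounded by $\Gamma$ has to avoid and to separate. An
intersection count modulo $2$ then produces homology in the hypersurface. The
avoidance comes from barriers alone, so no bound on volume or index is needed. In the
Euclidean case the barriers are the Riesz potentials which Harvey and Lawson
\cite{HL2} use to remove singularities (see also \cite{Be}). In the hyperbolic case
we replace them with integrals of a power of the Poisson kernel.

\section{Main statements}

Let $B$ be the open unit ball of $\RR^{n+1}$ and $S=\partial B$. We identify
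$\HH^{n+1}$ with $B$ through the Klein model. Thus $S$ is the sphere at infinity, and
hyperbolic half-spaces are intersections of $B$ with Euclidean ones. For a $C^2$
function $F$ we denote by $\tr_n\nabla^2F$ the least trace of its Hessian over
$n$-dimensional tangent planes, in the metric under consideration.

We use minimality only through the maximum principle, in the form introduced by
White \cite{Wh3}.

\begin{definition}\label{d:minimal}
Let $\Lambda$ and $Z$ be compact subsets of $\RR^{n+1}$, with $\Lambda$ nonempty. In
the hyperbolic case we require $Z\subset\overline B$ and
$Z\cap S\subset\Lambda\subset S$. We say that $Z$ is \emph{minimal relative to}
$\Lambda$ if $\tr_n\nabla^2F(x)\leq 0$ whenever $x\in Z\setminus\Lambda$, $F$ is $C^2$
near $x$, and $F|_Z$ has a local maximum at $x$.
\end{definition}

\begin{definition}\label{d:filling}
Let $\Gamma$ be a topologically embedded $(n-1)$-sphere in $\RR^{n+1}$ (resp.\ in
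$S$). A Euclidean (resp.\ hyperbolic) \emph{minimal filling} of $\Gamma$ is a
continuous map $f$, from a smooth $n$-manifold $M$ without boundary to $\RR^{n+1}$
(resp.\ to $B$), such that:
\begin{itemize}
\item[(f1)] $f(M)\cup\Gamma$ is compact and minimal relative to $\Gamma$;
\item[(f2)] $f^{-1}(K)$ is compact for every compact set $K$ disjoint from $\Gamma$;
\item[(f3)] for every closed curve in $\RR^{n+1}\setminus\Gamma$, its intersection
number with $f$ and its linking number with $\Gamma$ agree modulo $2$.
\end{itemize}
\end{definition}

The intersection number is that of any smooth map which is transverse to the curve
and uniformly close to $f$.

\begin{remark}\label{r:examples}
The interior of a compact immersed minimal hypersurface, with boundary mapped
homeomorphically onto $\Gamma$, is a minimal filling. So is a properly embedded
minimal hypersurface of $\HH^{n+1}$ with asymptotic boundary $\Gamma$ which separates
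the two components of $S\setminus\Gamma$. In both cases (f1) holds because the
Laplacian of $F\circ f$ is the trace of $\nabla^2F$ over the tangent plane.

Singularities are allowed too: the maximum principle of Definition \ref{d:minimal}
holds on the support of any stationary $n$-varifold. Indeed, suppose that it fails at
a maximum point $x$, which we may assume strict. Near $x$ consider the field
$\chi(F)\nabla F$, where $\chi\geq 0$ is nondecreasing and is positive only above a
level slightly lower than $F(x)$. The first variation along this field is positive.
\end{remark}

We write $b_p(M)$ for the dimension of $H_p(M;\mathbb Z_2)$ and $\|\cdot\|_0$ for the
uniform norm. The main result is the following.

\begin{theorem}\label{t:main}
Let $n\geq 4$, $2\leq p\leq n-2$, $N\geq 1$ and $\rho>0$, and let
$\varphi:\Sph^{n-1}\to\RR^{n+1}$ be a smooth embedding. There are $\kappa>0$ and a
smooth embedding $\varphi'$, isotopic to $\varphi$ and with
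$\|\varphi'-\varphi\|_0<\rho$, for which the following holds.
\begin{itemize}
\item[(a)] If $\psi$ is a topological embedding with $\|\psi-\varphi'\|_0<\kappa$,
then every Euclidean minimal filling $f:M\to\RR^{n+1}$ of $\psi(\Sph^{n-1})$ has
$b_p(M)\geq N$.
\item[(b)] If $\varphi$ takes values in $S$, then $\varphi'$ and the isotopy can be
chosen with values in $S$. Moreover, when $\psi$ takes values in $S$, the conclusion
of {\rm (a)} holds for hyperbolic minimal fillings as well.
\end{itemize}
\end{theorem}

We record two consequences. All spaces of embeddings carry the uniform topology.

\begin{corol}\label{c:balls}
Let $n\geq 4$. The smooth embeddings $\Sph^{n-1}\to\RR^{n+1}$ whose image has no
contractible minimal filling contain an open and dense subset of all smooth
embeddings. The same is true among smooth embeddings into $S$, for Euclidean and
hyperbolic fillings simultaneously. In particular, there is a smooth sphere in $S$,
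isotopic to an equator, which bounds no minimal ball in either metric.
\end{corol}

\begin{corol}\label{c:generic}
Let $n\geq 4$ and let $\mathcal E$ be the space of topological embeddings of
$\Sph^{n-1}$ into $\RR^{n+1}$ (resp.\ into $S$) which are uniform limits of smooth
ones. For a residual set of $\psi\in\mathcal E$, every Euclidean (resp.\ Euclidean or
hyperbolic) minimal filling of $\psi(\Sph^{n-1})$ has $b_p(M)=\infty$ for all
$2\leq p\leq n-2$.
\end{corol}

For minimizers we reach one dimension more. Following \cite{Co}, an
\emph{area-minimizing hyperplane} is a properly embedded hypersurface of $\HH^{n+1}$,
diffeomorphic to $\RR^n$, in which every smooth compact $n$-ball has least volume
among balls with the same boundary. The competitors are understood to be Lipschitz
maps, as in \cite{Wh1,Wh2}.

\begin{theorem}\label{t:minimizing}
Let $n\geq 3$. There is an open and dense set of smooth embeddings $\Sph^{n-1}\to S$
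whose image is not the asymptotic boundary of any area-minimizing hyperplane of
$\HH^{n+1}$.
\end{theorem}

Question (Q) remains open for $n=3$ if the ball is only required to be minimal. There
is a reason why our Euclidean barriers do not decide it. For a compact set
$A\subset\RR^{n+1}$ let $\widehat A$ be its $n$-convex hull \cite{HL1}, namely the set
of points $x$ such that $F(x)\leq\max_AF$ for every smooth $F$ on $\RR^{n+1}$ with
$\tr_n\nabla^2F\geq 0$. The Euclidean part of Theorem \ref{t:main} works by showing
that $\Gamma$ is not null-homotopic in some neighborhood of $\widehat\Gamma$. Recall
that Whitehead's asphericity conjecture \cite{Whd} asserts that every connected
subcomplex of an aspherical $2$-complex is aspherical.

\begin{propos}\label{p:whitehead}
Suppose that a continuous map $\Sph^2\to\RR^4$ with image $A$ is not null-homotopic in
some neighborhood of $\widehat A$. Then Whitehead's conjecture is false.
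\end{propos}

\section{Notation and outline of the paper}

\subsection{Outline of the paper}
In Section \ref{s:removable} we show that thin parts of the boundary, concentrated
near a set of dimension at most $n-2$, cannot pull a minimal set out of the convex
hull of the rest. In Section \ref{s:construction} we apply this fact twice, at two
different scales, and prove Theorem \ref{t:main}. Section \ref{s:minimizing} replaces
the second application with a blow-up argument and gives Theorem \ref{t:minimizing}.
Proposition \ref{p:whitehead} and the corollaries are proved in Section
\ref{s:final}.

\subsection{Notation}
The symbols $\conv(A)$, $U_\eta(A)$ and $B_r(x)$ denote the Euclidean convex hull, the
open Euclidean $\eta$-neighborhood and the open Euclidean ball. Since every point of
$S$ is an extreme point of $\overline B$, we have
\begin{equation}\label{e:extreme}
\conv(A)\cap S=A\cap S\qquad\text{for every compact } A\subset\overline B .
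\end{equation}
The letters $c$ and $C$ in estimates denote positive constants which may change from
line to line.

If an affine function $\ell$ changes sign in $B$, we let $d_\ell$ be the signed
hyperbolic distance from $\{\ell=0\}$, with the sign of $\ell$. With $g$ the
hyperbolic metric, we have
\begin{equation}\label{e:distance}
\sinh d_\ell(y)=\frac{c\,\ell(y)}{\sqrt{1-|y|^2}},\qquad
\nabla^2d_\ell=\tanh d_\ell\,\big(g-\nabla d_\ell\otimes\nabla d_\ell\big).
\end{equation}
In particular $\tr_n\nabla^2d_\ell>0$ where $\ell>0$.

\section{Removable parts of the boundary}\label{s:removable}

We first recall the convex hull property.

\begin{lemma}\label{l:hull}
In either metric, a set $Z$ which is minimal relative to $\Lambda$ is contained in
$\conv(\Lambda)$.
\end{lemma}

\begin{proof}
Otherwise there is an affine function $\ell$ which is negative on $\Lambda$ and
positive at some point of $Z$. In the Euclidean case, for small $\epsilon>0$ the
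maximum of $\ell+\epsilon|y|^2$ on $Z$ is attained outside $\Lambda$, which is
impossible. In the hyperbolic case $Z\cap\{\ell\geq 0\}$ is a compact subset of $B$.
Then $d_\ell$ has a positive maximum on it, which is impossible by
\eqref{e:distance}.
\end{proof}

The next proposition is the analytic core of the paper.

\begin{propos}\label{p:removable}
Let $n\geq 3$. Let $A$ be a nonempty compact set, and let $E$ be a nonempty finite
union of smooth compact submanifolds, possibly with boundary, of dimension at most
$n-2$. In the hyperbolic case assume $A\cup E\subset S$. If $K$ is compact and
disjoint from $\conv(A)\cup E$, then there is $\eta>0$ with the following property:
every set which is minimal relative to some $\Lambda\subset U_\eta(A\cup E)$ is
disjoint from $K$.
\end{propos}

\begin{proof}
Suppose not. Then there are sets $Z_j$, minimal relative to
$\Lambda_j\subset U_{1/j}(A\cup E)$, and points $x_j\in Z_j\cap K$ converging to some
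$x\in K$. Fix an affine function $\ell$ with $\ell<0$ on $A$ and $\ell(x)>0$. Let $\mu$
be the sum of the volume measures of the submanifolds which make up $E$. Their
dimensions are at most $n-2$, so
\begin{equation}\label{e:density}
\mu(B_r(\xi))\geq c\,r^{n-2}\qquad\text{for all } \xi\in E \text{ and } 0<r\leq 1 .
\end{equation}

\medskip
\noindent{\bf Step 1: The Euclidean case.} For $s\geq 0$ set
\[
u_s(y)=-\int\big(|y-\xi|^2+s^2\big)^{1-\frac n2}\,d\mu(\xi).
\]
Let $s>0$, $v=y-\xi$ and $w=|v|^2+s^2$. The Hessian of $-w^{1-n/2}$ is
\[
(n-2)\,w^{-\frac n2}\Big(\mathrm{Id}-n\,\frac{v\otimes v}{w}\Big).
\]
Its trace over any $n$-plane is positive, because $|v|^2<w$. Hence
$\tr_n\nabla^2u_s>0$ on $\RR^{n+1}$. For $y\in E$ and $s<1$, \eqref{e:density} gives
\[
-u_s(y)=(n-2)\int_0^\infty\frac{r\,\mu(B_r(y))}{(r^2+s^2)^{n/2}}\,dr
\geq c\int_s^1\frac{dr}{r}=c\log\frac1s .
\]
On the other hand $u_s(x)\geq u_0(x)>-\infty$, since $x\notin E$.

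Choose first $a>0$ with $\ell(x)+a\,u_0(x)>0$, and then $s>0$ so small that
$F=\ell+a\,u_s$ is negative on $E$. Since $u_s<0$, the function $F$ is negative on $A$
as well. For large $j$ we therefore have $F<0$ on $\Lambda_j$ and $F(x_j)>0$. The
maximum of $F$ on $Z_j$ is then attained outside $\Lambda_j$, contradicting Definition
\ref{d:minimal}.

\medskip
\noindent{\bf Step 2: A hyperbolic potential.} Set $H=\conv(A\cup E)$. By Lemma
\ref{l:hull} we have $Z_j\subset U_{1/j}(H)$, and thus $x\in H$. As $x\notin A\cup E$,
\eqref{e:extreme} shows that $x\in B$. For $\xi\in S$ and $y\in B$ define
\[
\varrho(y)=\sqrt{1-|y|^2},\qquad h_\xi(y)=\frac{1-y\cdot\xi}{\varrho(y)},\qquad
u(y)=-\int h_\xi(y)^{1-n}\,d\mu(\xi).
\]
The function $h=h_\xi$ is the exponential of a Busemann function. It satisfies
$\nabla^2h=hg$ and $|\nabla h|=h$, so
\[
\nabla^2(-h^{1-n})=(n-1)\,h^{1-n}\Big(g-n\,\frac{\nabla h\otimes\nabla h}{h^2}\Big).
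\]
The trace of this form over any $n$-plane is nonnegative. Hence $u$ is smooth and
negative in $B$, with $\tr_n\nabla^2u\geq 0$.

We claim that
\begin{equation}\label{e:blowup}
u(y)\leq-\frac{c}{\varrho(y)}\qquad\text{if } y\in H\cap B,\ \ell(y)\geq 0
\text{ and } \varrho(y) \text{ is small.}
\end{equation}
Write $\varrho=\varrho(y)$. Since $y$ is a convex combination of points of $A\cup E$,
one of these points $\xi$ satisfies $y\cdot\xi\geq|y|^2$, and thus
$|y-\xi|\leq\varrho$. The set $A$ has positive distance from $\{\ell\geq 0\}$, so
$\xi\in E$ when $\varrho$ is small. For $\zeta\in S\cap B_\varrho(\xi)$ we have
\[
2(1-y\cdot\zeta)=|y-\zeta|^2+\varrho^2\leq 5\varrho^2 ,
\]
that is $h_\zeta(y)\leq\frac52\varrho$. By \eqref{e:density} we get
$-u(y)\geq c\,\varrho^{1-n}\varrho^{n-2}$, which is \eqref{e:blowup}.

\medskip
\noindent{\bf Step 3: Conclusion in the hyperbolic case.} Choose $a>0$ so that
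$F=d_\ell+a\,u$ is positive at $x$. Where $\ell\leq 0$ we have $F<0$. Where
$\ell\geq 0$, \eqref{e:distance} gives $d_\ell\leq\log(C/\varrho)$. By
\eqref{e:blowup} there is therefore $r\in(|x|,1)$ such that $F<0$ on
$H\cap\partial B_r(0)$. By compactness, for large $j$ we have $F<0$ on
$Z_j\cap\partial B_r(0)$, while $F(x_j)>0$.

Thus $F|_{Z_j}$ has a positive local maximum at a point of $B_r(0)$. At this point
$d_\ell>0$, because $u<0$. Hence $\tr_n\nabla^2F>0$ there, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:construction}

Let $\Gamma=\varphi(\Sph^{n-1})$ and $q=n-p$, so that $2\leq q\leq n-2$. We will attach
to $\Gamma$ the boundary of a thin tube around a small $p$-sphere, after cutting the
tube open with a much thinner slit. The slit turns the tube into a ball, so that the
new boundary is still a sphere. It is however too thin to affect the minimal
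fillings.

In case (b) we have $\Gamma\subset S$. Otherwise, after a dilation, we may assume that
$\Gamma\subset B$ and that some point of $\Gamma$ is at distance less than $\rho/4$
from $S$. In both cases we fix an open ball $O$ of diameter less than $\rho$, centered
at a point of $\Gamma$ and meeting $S$. In case (b) each application of Proposition
\ref{p:removable} is made for both metrics, and we keep the smaller constant.

\medskip
\noindent{\bf Step 1: Local coordinates.} By \eqref{e:extreme} we can find disjoint
closed coordinate balls $Q_1,\dots,Q_N\subset O\setminus\conv(\Gamma)$ centered on $S$.
Each has coordinates
\[
(y',y'',t)\in\RR^{p+1}\times\RR^{q-1}\times\RR,\qquad |y'|^2+|y''|^2+t^2\leq 25,
\]
in which $S=\{t=0\}$ and $B=\{t>0\}$. We perform the same construction in every
$Q_i$. A set without index stands for the union of its $N$ copies, and the index $i$
singles out the copy in $Q_i$.

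For $y'\neq 0$ write $\theta=y'/|y'|\in\Sph^p$ and $z=(|y'|-2,y'')\in\RR^q$. Fix
$\theta_0\in\Sph^p$ and define
\begin{align*}
P&=\{z=0,\ t=0\}, & T_\epsilon&=\{|z|<\epsilon,\ t=0\},\\
D_\epsilon&=\{\theta=\theta_0,\ |z|\leq\epsilon,\ t=0\}, &
\Delta&=\{\theta=\theta_0,\ |z|^2+t^2\leq 1,\ t\geq 0\}.
\end{align*}
Each copy of $P$ is a $p$-sphere in $S$, with tubular neighborhood $T_\epsilon$ and
cross-section $D_\epsilon$. Each copy of $\Delta$ is a $(q+1)$-dimensional half-ball.
We have $\partial\Delta=D_1\cup K$, where $D_1$ is $D_\epsilon$ for $\epsilon=1$ and
\[
K=\{\theta=\theta_0,\ |z|^2+t^2=1,\ t\geq 0\}.
\]

Next we join each copy of $P$ to $\Gamma$ by a smooth arc
$\gamma_i\subset O\cap\overline B$, which lies in $S$ in case (b). We take these arcs
pairwise disjoint, and meeting $\Gamma$ only at their initial points, where they are
not tangent to it. We also require that $\gamma_i$ misses $Q_j$ for $j\neq i$, and
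meets $Q_i$ in the segment
\[
\{\theta=-\theta_0,\ 2\leq|y'|\leq 5,\ y''=0,\ t=0\}.
\]
Let $\gamma$ be their union.

\medskip
\noindent{\bf Step 2: The thickness of the tube.} The set $K$ is disjoint from
$\conv(\Gamma)\cup P\cup\gamma$, and $P$ and $\gamma$ have dimension at most $n-2$.
Proposition \ref{p:removable} gives $\eta>0$ such that
\begin{equation}\label{e:first}
Z\cap K=\emptyset\quad\text{whenever $Z$ is minimal relative to some }
\Lambda\subset U_\eta(\Gamma\cup P\cup\gamma).
\end{equation}
We fix $\epsilon\in(0,\frac14)$ with $T_{2\epsilon}\subset U_\eta(P)$.

\medskip
\noindent{\bf Step 3: The width of the slit.} The compact set
\[
A=\Gamma\cup(\gamma\setminus T_\epsilon)\cup(S\setminus T_\epsilon)\subset\overline B
\]
does not meet $P$. By \eqref{e:extreme}, neither does $\conv(A)$. We can therefore fix
$\tau\in(0,1)$ so that $\{z=0,\ 0\leq t\leq\tau\}$ is disjoint from $\conv(A)$. Set
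\[
\Delta'=\{|y'|\leq 2,\ y''=0,\ t=\tau\},\qquad
I=\{\theta=-\theta_0,\ z=0,\ 0\leq t\leq\tau\},\qquad K'=\partial\Delta'\cup I .
\]
Each copy of $\Delta'$ is a $(p+1)$-dimensional disk. The compact set $K'$ is disjoint
from $\conv(A)\cup D_\epsilon$, and $D_\epsilon$ has dimension $q\leq n-2$. A second
application of Proposition \ref{p:removable} gives $\eta'>0$ such that
\begin{equation}\label{e:second}
Z\cap K'=\emptyset\quad\text{whenever $Z$ is minimal relative to some }
\Lambda\subset U_{\eta'}(A\cup D_\epsilon).
\end{equation}

For a small $\delta>0$, let $W\subset S$ be obtained by rounding the corners of
\[
\{|z|\leq\tfrac32\epsilon,\ \dist_{\Sph^p}(\theta,\theta_0)\geq\delta,\ t=0\}.
\]
This set is the product of a $p$-ball and a $q$-ball, so each $W_i$ is a smooth
$n$-ball. We do the rounding inside $T_{2\epsilon}\setminus\overline{T_\epsilon}$,
close to the corners, and we keep $W$ disjoint from $D_1$. The part of $\partial W$
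which lies in $T_\epsilon$ is within distance $C\delta$ of $D_\epsilon$. We fix
$\delta$ so small that $\partial W\subset U_{\eta'}(A\cup D_\epsilon)$.

\medskip
\noindent{\bf Step 4: A test curve.} The disks $\Delta_i$ and $\Delta_i'$ intersect
transversally along the segment
\[
\sigma_i=\{\theta=\theta_0,\ 2-\sqrt{1-\tau^2}\leq|y'|\leq 2,\ y''=0,\ t=\tau\},
\]
which has one endpoint on $\partial\Delta_i'$ and the other on $K_i$. We complete it
to a simple closed curve $\lambda_i\subset Q_i$ which runs through the following
arcs:
\begin{itemize}
\item the segment $I_i$, starting from its endpoint on $P$;
\item a half-circle in $\partial\Delta'_i$, from $\theta=-\theta_0$ to
$\theta=\theta_0$;
\item the segment $\sigma_i$;
\item an arc in $K_i$, which reaches $S$ only at its endpoint $(\theta_0,0,0)$;
\item an arc $\omega_i$ back to the starting point, with interior in $\{t<0\}$.
\end{itemize}
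We take the last arc transverse to $S$. Then $\lambda_i$ crosses $S$ at two points,
and only the starting point belongs to $W$. Hence $\lambda_i$ has odd linking number
with $\partial W$. It does not link $\Gamma$, because it lies in the ball $Q_i$.

\medskip
\noindent{\bf Step 5: The new boundary.} Let $\gamma'$ be the closure of
$\gamma\setminus W$ and set $G=\Gamma\cup\gamma'\cup\partial W$. By construction $G$ is
contained in the two neighborhoods appearing in \eqref{e:first} and \eqref{e:second},
and it is disjoint from $\Delta\cup\Delta'\cup\lambda$. Moreover $G\subset\overline B$,
while $D_1\cup\omega$ misses both $G$ and $B$. By \eqref{e:extreme}, the set
$D_1\cup\omega$ misses $\conv(G)$.

All these conditions are open. Using also Lemma \ref{l:hull}, we find an open
neighborhood $\mathcal U$ of $G$, disjoint from $\Delta\cup\Delta'\cup\lambda$, such
that every set which is minimal relative to some $\Lambda\subset\mathcal U$ avoids
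\begin{equation}\label{e:avoid}
R=K\cup K'\cup D_1\cup\omega .
\end{equation}
Note that $R$ contains $\partial\Delta$, $\partial\Delta'$ and
$\lambda\setminus\sigma$.

Thicken each arc of $\gamma'$ to a band $[0,1]\times\mathbb D^{n-1}$ in
$\mathcal U\cap O$, with one end on $\Gamma$ and the other on $\partial W$. In case (b)
take the band in $S$. Let $\Gamma'\subset\mathcal U$ be the smooth connected sum of
$\Gamma$ with the spheres $\partial W_i$ along these bands. The union of $W_i$ with
its band is an $n$-ball in $O$, which meets $\Gamma$ in a disk of its own boundary.
Sliding $\Gamma$ across these balls gives an isotopy from $\Gamma$ to $\Gamma'$, which
is supported in $O$ and takes place in $S$ in case (b). This defines $\varphi'$, and
$\|\varphi'-\varphi\|_0<\rho$.

The bands miss $\lambda$, so by Step 4 every $\lambda_i$ has odd linking number with
$\Gamma'$. Choose $\kappa>0$ with $U_\kappa(\Gamma')\subset\mathcal U$. If
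$\|\psi-\varphi'\|_0<\kappa$, the linear homotopy from $\varphi'$ to $\psi$ stays in
$\mathcal U$. Thus $\Gamma''=\psi(\Sph^{n-1})$ lies in $\mathcal U$ and has odd linking
number with every $\lambda_i$.

\medskip
\noindent{\bf Step 6: Counting intersections.} Let $f$ be a minimal filling of
$\Gamma''$, with domain $M$. By (f1), the compact set $f(M)\cup\Gamma''$ avoids the set
$R$ of \eqref{e:avoid}. By (f2), the preimage of a small closed neighborhood of
$\Delta\cup\Delta'\cup\lambda$ is compact. We can thus replace $f$ with a uniformly
close smooth map $\tilde f$ which avoids $R$, is transverse to $\Delta$, $\Delta'$ and
$\sigma$, and for which these sets have compact preimages. Then
\[
\alpha_i=\tilde f^{-1}(\Delta_i)\qquad\text{and}\qquad\beta_i=\tilde f^{-1}(\Delta_i')
\]
are compact submanifolds of $M$ without boundary, of dimensions $q$ and $p$
respectively.

For $i\neq j$ the manifolds $\alpha_i$ and $\beta_j$ are disjoint. For $i=j$ they meet
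transversally in
\[
\tilde f^{-1}(\sigma_i)=\tilde f^{-1}(\lambda_i),
\]
and by (f3) this set has an odd number of points. Hence the matrix of mod $2$
intersection numbers $[\alpha_i]\cdot[\beta_j]$ is the identity. The classes
$[\beta_1],\dots,[\beta_N]\in H_p(M;\mathbb Z_2)$ are therefore linearly independent,
which completes the proof.\qed

\section{Area-minimizing hyperplanes}\label{s:minimizing}

In this section the metric is hyperbolic. We call $X\subset\HH^{n+1}$ a
\emph{minimizing set} if it has locally finite perimeter and minimizes perimeter under
compactly supported changes. We denote by $\partial X$ the support of its perimeter
measure, and by $\partial_\infty X$ the set of points of $S$ in the Euclidean closure
of $\partial X$. Since $\partial X$ is the support of a stationary varifold,
Proposition \ref{p:removable} and Lemma \ref{l:hull} apply to its closure, relative to
any nonempty compact subset of $S$ containing $\partial_\infty X$.

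We use the standard compactness theorem, cf.\ \cite[Sections 34 and 37]{Si}. Every
sequence of minimizing sets has a subsequence which converges in $L^1_{\rm loc}$ to a
minimizing set, and along which the boundaries converge locally in the Hausdorff
sense.

Near a point $\xi\in S\setminus\partial_\infty X$, the set $X$ is either full or empty
up to a null set. We call this alternative the \emph{phase} of $X$ at $\xi$. It is
locally constant on $S\setminus\partial_\infty X$.

\begin{lemma}\label{l:phase}
Let $X$ be a minimizing set, $\Omega\subset S$ an open set and $L\subset\Omega$ a
relatively closed smooth hypersurface. If $\partial_\infty X\cap\Omega\subset L$ and
the phase of $X$ is constant on $\Omega\setminus L$, then
$\partial_\infty X\cap\Omega=\emptyset$.
\end{lemma}

\begin{proof}
Passing to the complement if necessary, assume that $X$ is full near
$\Omega\setminus L$. Suppose that points $x_j\in\partial X$ converge to a point of
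$\Omega$. Use the upper half-space model, with this point at the origin, and write
$x_j=(y_j,t_j)$.

By Lemma \ref{l:hull}, the open half-ball over any closed disk of $\RR^n$ which misses
$\partial_\infty X$ is disjoint from $\partial X$. Hence for large $j$ there is
$\xi_j\in L$ with $|y_j-\xi_j|\leq t_j$. Apply the hyperbolic isometries
$x\mapsto(x-(\xi_j,0))/t_j$ and pass to a subsequence. The images of $L$ converge to a
hyperplane $\Pi\subset\RR^n$. The images of $X$ converge to a minimizing set
$X_\infty$, whose boundary contains the limit of the images of the $x_j$.

The half-ball over any closed disk in $\RR^n\setminus\Pi$ is eventually contained, up
to a null set, in the images of $X$. These half-balls cover the complement of the
vertical hyperplane over $\Pi$. Thus $X_\infty$ has full measure and
$\partial X_\infty=\emptyset$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:minimizing}]
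{\bf Step 1: Reduction to minimizing sets.} We use the following theorem of White
\cite{Wh2}. For $n\geq 3$, the infimum of the volume in a homotopy class of Lipschitz
maps of the $n$-ball into a simply connected Riemannian manifold, with fixed boundary
values, equals the infimum of the mass of integral currents in the corresponding
homology class. As $\HH^{n+1}$ is contractible, an area-minimizing hyperplane $\Sigma$
is therefore mass-minimizing. Being connected and properly embedded, it is the
boundary of a minimizing set $X$.

Suppose that $\partial_\infty X$ is a smooth sphere $\Gamma''$. By Lemma \ref{l:phase}
with $\Omega=S$, the phases of $X$ on the two components of $S\setminus\Gamma''$ are
different. So $\Sigma$ is a minimal filling of $\Gamma''$, by Remark \ref{r:examples}.

We now repeat the construction of Section \ref{s:construction}, in case (b), with
$N=1$, $p=1$ and $q=n-1$, allowing only boundaries of minimizing sets as fillings.
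Since $p\leq n-2$, \eqref{e:first} still holds. The condition $q\leq n-2$ was used
only to obtain \eqref{e:second}, which we prove again in the next step. The rest of
the construction is unchanged. It shows that every smooth embedding into $S$ is a
uniform limit of smooth embeddings, each of which has a neighborhood where every such
$\Sigma$ would satisfy $b_1(\Sigma)\geq 1$. This is impossible for a hyperplane.

\medskip
\noindent{\bf Step 2: The slit does not affect minimizing sets.} Here
$A=S\setminus T_\epsilon$. Suppose that \eqref{e:second} fails for minimizing sets.
Then there are minimizing sets $X_j$ with
$\partial_\infty X_j\subset U_{1/j}(A\cup D_\epsilon)$, and points $x_j$ of $K'$ in
the closure of $\partial X_j$, converging to some $x\in K'$. By Lemma \ref{l:hull} we
have $x\in\conv(A\cup D_\epsilon)$. Since $K'$ misses $A\cup D_\epsilon$,
\eqref{e:extreme} gives $x\in B$.

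A subsequence of the $X_j$ converges to a minimizing set $X$ with
$x\in\partial X\subset\conv(A\cup D_\epsilon)$. In particular
$\partial_\infty X\subset A\cup D_\epsilon$. The set $T_\epsilon\setminus D_\epsilon$
is the product of an interval and a ball, so it is connected and the phase of $X$ is
constant on it. Lemma \ref{l:phase}, with $\Omega=T_\epsilon$ and
$L=D_\epsilon\cap T_\epsilon$, shows that $\partial_\infty X\subset A$. Hence
$x\in\conv(A)$ by Lemma \ref{l:hull}, contrary to the choice of $\tau$.
\end{proof}

\section{Proofs of Proposition \ref{p:whitehead} and of the corollaries}
\label{s:final}

The first proof is a direct application of Morse theory to $3$-convex functions, as in
Sha's work \cite{Sh} on $p$-convex manifolds.

\begin{proof}[Proof of Proposition \ref{p:whitehead}]
Let $\mathcal V$ be a bounded open neighborhood of $\widehat A$ in which the map is not
null-homotopic, and choose $r$ with $\mathcal V\subset B_r(0)$. By compactness there
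are smooth functions $F_1,\dots,F_m$ with $\tr_3\nabla^2F_i\geq 0$ which are negative on
$A$, and such that $\max_iF_i>0$ on $\overline{B}_r(0)\setminus\mathcal V$.

Let $\chi$ be smooth and convex, zero on $(-\infty,0]$ and positive elsewhere. Then
\[
F(x)=\chi(|x|^2-r^2)+\sum_i\chi(F_i(x))
\]
is proper and nonnegative, and $\tr_3\nabla^2F\geq 0$. It vanishes on $A$ and has a
positive infimum outside $\mathcal V$. Adding a small positive multiple of $|x|^2$ and
a small generic linear function, we obtain a proper Morse function $\tilde F$, bounded
from below, with $\tr_3\nabla^2\tilde F>0$. It has a regular sublevel set $Y$ with
$A\subset Y\subset\mathcal V$.

Every critical point of $\tilde F$ has index at most $2$. Hence $Y$ is homotopy
equivalent to a subcomplex of a $2$-complex which has the homotopy type of $\RR^4$. The
given map shows that a component of this subcomplex is not aspherical.
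\end{proof}

\begin{proof}[Proof of Corollary \ref{c:balls}]
Apply Theorem \ref{t:main} with $p=2$ and $N=1$. The union of the resulting
$\kappa$-neighborhoods, over all choices of $\varphi$ and $\rho$, is open and dense.
For an embedding in this union every minimal filling has $b_2(M)\geq 1$, so $M$ is not
contractible. For the last statement let $\varphi$ parametrize an equator of $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:generic}]
For each $j$, the condition that $\psi(a)\neq\psi(b)$ whenever $|a-b|\geq 1/j$ is open
in the uniform topology. Thus $\mathcal E$ is a $G_\delta$ subset of a complete metric
space, and hence a Baire space. Smooth embeddings are dense in $\mathcal E$ by
definition. By Theorem \ref{t:main}, for each $p$ and $N$ there is an open and dense
subset of $\mathcal E$ on which all minimal fillings have $b_p(M)\geq N$. The
intersection of these countably many sets is the required residual set.
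\end{proof}

\end{document}
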